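\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathrm{U}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\semis}{\mathrm{ss}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Dc}{\mathrm{D}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Hom}{Hom}
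\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\title[A local proof of compatibility for odd unitary groups]{A Local Proof of
Compatibility of the Fargues--Scholze Correspondence for Odd Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for unitary and unitary similitude groups in an odd
number of variables, the Fargues--Scholze parameter of an irreducible
representation is the semi-simplification of its classical parameter. For
unramified groups over $\Q_p$ this is the main theorem of Bertoloni
Meli--Hamann--Nguyen. Their proof and the later ones treat supercuspidal
parameters through the cohomology of Shimura varieties. We replace that step by
a local argument. If a summand of the classical parameter were missing from the
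Fargues--Scholze parameter, the spectral action would force a parabolic
induction that is known to be irreducible to reduce.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field and $G/F$ a connected reductive group. A local
Langlands correspondence for $G$ attaches to each smooth irreducible
representation $\pi$ of $G(F)$ an $L$-parameter
\[ \phi_\pi : W_F\times \SL_2(\C)\to {}^LG(\C). \]
Mok \cite{Mok} and Kaletha--M\'inguez--Shin--White \cite{KMSW} constructed one
for unitary groups, and Bertoloni Meli--Nguyen \cite{BMN} extended it to odd
unitary similitude groups.

For arbitrary $G$, Fargues--Scholze \cite{FS} use Hecke operators on the stack
$\Bun_G$ of $G$-bundles on the Fargues--Fontaine curve to attach to $\pi$ a
semisimple parameter $\phi^{\FS}_\pi:W_F\to{}^LG(\overline{\Q}_\ell)$. After
identifying $\overline{\Q}_\ell$ with $\C$, it should be compared with the
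semi-simplification
\[ \phi_\pi^{\semis}(w)=\phi_\pi\bigl(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2})\bigr). \]
The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}\label{thm:main}
Let $E/F$ be a quadratic extension of $p$-adic fields, let $n$ be odd, and let
$G$ be $\U_n$ or $\GU_n$, defined relative to $E/F$. Then
$\phi^{\FS}_\pi=\phi_\pi^{\semis}$, as conjugacy classes of parameters, for
every smooth irreducible representation $\pi$ of $G(F)$.
\end{theorem}

For $F=\Q_p$ and $E$ unramified, this is due to Bertoloni Meli--Hamann--Nguyen
\cite[Theorem~1.1]{BMHN}. Peng \cite{Pen} treated unramified unitary groups over
unramified extensions of $\Q_p$ for $p>2$, and Daniels--van Hoften--Kim--Zhang
\cite[Theorem~II]{DHKZ} treated all unitary groups; see also Shen--Wu
\cite{ShW}.

These proofs follow a plan introduced by Hamann \cite{Ham1} for
$\mathrm{GSp}_4$. Induction on $n$ reduces the theorem to the case where
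$\phi_\pi$ is supercuspidal, and that case is settled globally. In \cite{BMHN}
the input is the Kottwitz conjecture, proved in \cite{BMN} with trace formulas
for Shimura and Igusa varieties. The papers \cite{Pen,ShW} use basic
uniformization. The proof in \cite{DHKZ} globalizes $\pi$, finds the associated
Galois representation in the cohomology of a Shimura variety of abelian type,
and relates it to $\phi_\pi$ by local-global compatibility and to
$\phi_\pi^{\FS}$ by Igusa stacks. (The local arguments of Cotner--Feng \cite{CF}
concern a different comparison, with Kaletha's explicit parameters.)

We keep the induction and replace the whole global step by the next theorem,
which does not mention the classical correspondence for $\U_n$.

\begin{theorem}\label{thm:key}
Let $n$ be odd. Let $\pi$ be a supercuspidal representation of $\U_n(F)$, and let
$\rho$ be a supercuspidal representation of $\GL_m(E)$ whose parameter $\tau$ is
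conjugate-orthogonal. If the normalized parabolic induction $A$ of
$\rho\boxtimes\pi$ to $\U_{n+2m}(F)$ is irreducible, then
$\phi^{\FS}_\pi|_{W_E}$ contains $\tau|\cdot|^y$ for some $y\in\frac12\Z$.
\end{theorem}

When $\phi_\pi$ is supercuspidal, the hypothesis holds for every irreducible
summand $\tau$ of $\phi_\pi|_{W_E}$, and a dimension count gives
$\phi_\pi^{\FS}=\phi_\pi^{\semis}$.

Here is the idea behind Theorem~\ref{thm:key}. If the conclusion fails, then
$\tau$ has multiplicity two in $\phi_A^{\FS}|_{W_E}$, and its multiplicity space
is orthogonal. The Lie algebra $\mf{so}_2$ is spanned by one invertible matrix.
Because of this, the unipotent part of Frobenius on the $\tau$-part $T_\tau A$ of
the standard Hecke operator comes from a morphism $t:A\to A'$ with
$T_\tau A'\simeq T_\tau A$. The top constant term of $T_\tau A$ recovers the
Jacquet module of $A$. For irreducible $A$ this is a non-split self-extension,
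and $t$ induces its nilpotent endomorphism. So $t$ is neither zero nor injective
on $A$, which is absurd.

The proof of Theorem~\ref{thm:key} uses the general results of \cite{FS},
including the spectral action and the case of $\GL_m$. Its only further geometry
is a stratification of projective space into three pieces. To deduce
Theorem~\ref{thm:main} we use standard properties of $L$-packets and, exactly as
in \cite{Ham1,BMHN,Pen}, the theorem of Hansen--Kaletha--Weinstein \cite{HKW},
which says nothing about the Weil group action. The word ``local'' in the title
refers to the comparison: the classical correspondences for $\GL_m$ and $\U_n$,
and the compatibility for $\GL_m$, rest on global methods, and we take them as
given, as all earlier proofs do.

Several ingredients have precedents. Detecting the summands of a parameter by
irreducibility of induced representations is the idea behind M{\oe}glin's Jordan
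blocks \cite{Moe02}, and the role of $\mathrm{O}_2$ is familiar from Arthur's
description of $R$-groups. Lemma~\ref{lem:hecke} is a minuscule case of the
commutation of Hecke operators with Eisenstein and constant term functors. This
goes back to Braverman--Gaitsgory \cite{BG}; on the Fargues--Fontaine curve see
\cite[\S6]{Ham2}, the announcement in \cite[\S1.4]{HHS}, and the related argument
in \cite[\S IX.7]{FS}. Lemma~\ref{lem:levi}(2) is in the spirit of \cite{AL} and
\cite[\S X.2]{FS}. We prove both lemmas directly. To our knowledge, the argument
with $\mf{so}_2$ is new.

In \S\ref{s:review} we state the results that we use about the two
correspondences. We prove Theorem~\ref{thm:key} in \S\ref{s:key} and
Theorem~\ref{thm:main} in \S\ref{s:main}.

\section*{Conventions and Notations}

Fix $\ell\neq p$, put $\Lambda=\overline{\Q}_\ell$, and identify $\Lambda$ with
$\C$. Half Tate twists use the positive square root of $p$, and
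$\langle a\rangle$ stands for $[a](a/2)$. Uniformizers correspond to geometric
Frobenius elements, and $\deg:W_E\to\Z$ sends these to $1$. Thus $\Lambda(1)$ is
the norm character $|\cdot|$ of $W_E$. We fix $c\in W_F\setminus W_E$.
Supercuspidal representations are irreducible. We write $I_P^G$ and $r_P$ for the
normalized induction and Jacquet functors, $\delta_P$ for the modulus character,
and $\nu_a$ for the $a$-dimensional irreducible representation of $\SL_2$, with
$\nu_0=0$.

\section{The Two Correspondences for Unitary Groups}\label{s:review}

\subsection{Odd Unitary Groups}

Let $n$ be odd. The quasi-split groups $\U_n$ and $\GU_n$ have no non-trivial
inner forms, so Theorem~\ref{thm:main} covers all their extended pure inner
twists. We have ${}^L\U_n=\GL_n\rtimes W_F$, where $W_E$ acts trivially and $c$
acts by $g\mapsto J\,{}^tg^{-1}J^{-1}$ for a symmetric anti-diagonal matrix $J$.
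Let $V$ be the standard representation of $\GL_n\times W_E$, with $W_E$ acting
trivially. For a parameter $\phi$, let $\phi_E$ be the resulting representation
of $W_E$, or of $W_E\times\SL_2$, on $V$.

A representation is \emph{conjugate-orthogonal} if it has a perfect bilinear
form $B$ such that
\begin{equation}\label{eq:form}
B(wx,cwc^{-1}y)=B(x,y),\qquad B(y,x)=B(x,c^2y).
\end{equation}
If $\phi(c)=(g,c)$, then $B(x,y)={}^tx\,J^{-1}g^{-1}y$ is such a form on
$\phi_E$. This formula makes sense over any coefficient ring and is equivariant
for $\GL_n$. By \cite[Theorem~8.1(ii)]{GGP}, the isomorphism class of $\phi_E$
determines the conjugacy class of $\phi$.

An irreducible conjugate-orthogonal representation of $W_E$ has finite image.
Indeed its determinant, as a character of $E^\times$, is trivial on norms to $F$
and so has finite order.

The center of $\GU_n$ is $Z=\Res_{E/F}\mathbb{G}_m$. We have
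$\GU_n(F)=Z(F)\U_n(F)$ and
$\widehat{\GU}_n=\widehat{\U}_n\times_{\widehat{\U}_1}\widehat Z$, where
$\widehat{\U}_n\to\widehat{\U}_1$ is the determinant.

\begin{lemma}\label{lem:GU}
The conjugacy class of a parameter of $\GU_n$ is determined by the conjugacy
classes of its projections to ${}^L\U_n$ and ${}^LZ$.
\end{lemma}

\begin{proof}
Suppose that $g\in\widehat{\U}_n$ and $z\in\widehat Z$ conjugate the projections
of one parameter to those of another. Their images in $\widehat{\U}_1$ then
differ by an element fixed by $W_F$, that is, by $\pm1$. The element
$-1\in\widehat{\U}_n$ is central, is fixed by $W_F$, and has determinant $-1$.
So, replacing $g$ by $-g$ if necessary, we get $(g,z)\in\widehat{\GU}_n$.
\end{proof}

\subsection{The Classical Correspondence}\label{ss:classical}

Write $\Pi_\phi$ for the $L$-packet of a parameter $\phi$ of $\U_n$. Recall that
$\phi$ is \emph{discrete} if $\phi_E=\phi_1\oplus\dots\oplus\phi_r$ with the
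$\phi_i$ irreducible, conjugate-orthogonal and pairwise distinct, and
\emph{supercuspidal} if it is also trivial on $\SL_2$. A Levi subgroup of $\U_n$
is a product of groups $\Res_{E/F}\GL_m$ and one odd unitary group, so it too has
a classical correspondence.

\begin{theorem}[Mok, M{\oe}glin]\label{thm:classical}
The correspondence for $\U_n$ has the following properties.
\begin{enumerate}
\item Every packet is finite and non-empty, and $\pi$ is square-integrable if and
only if $\phi_\pi$ is discrete.
\item If $\phi_\pi$ is not discrete, then $\pi$ is a subquotient of
$I_P^{\U_n}(\pi_M)$ for an irreducible representation $\pi_M$ of a proper Levi
subgroup $M$ such that $\phi_\pi$ is the composite of $\phi_{\pi_M}$ with
${}^LM\to{}^L\U_n$.
\item If $\phi_\pi$ is discrete, $\rho$ is a supercuspidal representation of
$\GL_m(E)$, and $\phi_\rho\boxtimes\nu_1\subset\phi_{\pi,E}$, then
$I_P^{\U_{n+2m}}(\rho\boxtimes\pi)$ is irreducible.
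\item Let $\phi$ be discrete. Let $\rho$ be a unitary supercuspidal
representation of $\GL_m(E)$, let $x\in\R$, and let $\pi'$ be an irreducible
representation of $\U_{n-2m}(F)$. Then $\rho|\det|^x\boxtimes\pi'$ occurs in the
Jacquet module of some member of $\Pi_\phi$ if and only if $a=2x+1$ is an integer
$\geq2$, $\phi_\rho\boxtimes\nu_a$ is a summand of $\phi_E$, and $\phi_{\pi',E}$
is obtained by replacing this summand with $\phi_\rho\boxtimes\nu_{a-2}$.
\end{enumerate}
\end{theorem}

Parts (1)--(3) come from \cite[Theorem~2.5.1, Proposition~3.4.4]{Mok} and the
Langlands classification. They are collected in
\cite[Theorem~2.5.1(1),(7),(8)]{CZ}; for (3), note that adding
$\phi_\rho^{\oplus2}$ to $\phi_{\pi,E}$ does not change the component group. Part
(4) is M{\oe}glin's computation of the Jacquet modules of the stable character of
$\Pi_\phi$ from the twisted character identity that defines the packet; see
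\cite{Moe07} and \cite[\S3.4]{MR}.

\begin{corollary}\label{cor:classical}
\leavevmode
\begin{enumerate}
\item If every member of $\Pi_\phi$ is supercuspidal, then $\phi$ is
supercuspidal.
\item If $\pi$ is not supercuspidal, then it is a subquotient of
$I_P^{\U_n}(\pi_M)$ for an irreducible representation $\pi_M$ of a proper Levi
subgroup $M$ such that $\phi^{\semis}_\pi$ is the composite of
$\phi^{\semis}_{\pi_M}$ with ${}^LM\to{}^L\U_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The center of $\U_n(F)$ is compact, so supercuspidal representations are
square-integrable. Hence in (1) the parameter is discrete, and
Theorem~\ref{thm:classical}(4) excludes summands with $a\geq2$. In (2) we may
assume that $\phi_\pi$ is discrete, by Theorem~\ref{thm:classical}(2). Embed
$\pi$ in some $I_P^{\U_n}(\rho|\det|^x\boxtimes\pi')$. By Frobenius reciprocity
Theorem~\ref{thm:classical}(4) applies, and we conclude from
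$\nu_a^{\semis}=|\cdot|^x\oplus\nu_{a-2}^{\semis}\oplus|\cdot|^{-x}$.
\end{proof}

An irreducible representation $\pi$ of $\GU_n(F)$ stays irreducible on $\U_n(F)$.
Its parameter is defined in \cite[\S2.3]{BMN} as the one whose projections are
the parameters of $\pi|_{\U_n(F)}$ and of the central character of $\pi$. We use
the same definition for every $E/F$.

\subsection{The Correspondence of Fargues--Scholze}

\subsubsection{Parameters}

\begin{theorem}[{\cite[Theorem~I.9.6]{FS}}]\label{thm:FS}
The map $\pi\mapsto\phi_\pi^{\FS}$ has the following properties.
\begin{enumerate}
\item For tori and for $\GL_m$ it is the semi-simplified classical
correspondence.
\item It is compatible with products, Weil restriction, character twists and
central characters.
\item For an irreducible subquotient $\pi$ of $I_P^G(\pi_M)$, the parameter
$\phi^{\FS}_\pi$ is the composite of $\phi^{\FS}_{\pi_M}$ with
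${}^LM\to{}^LG$.
\item If $G'\to G$ induces an isomorphism of adjoint groups and $\pi'$ is an
irreducible constituent of $\pi|_{G'(F)}$, then $\phi^{\FS}_{\pi'}$ is the
composite of $\phi^{\FS}_\pi$ with ${}^LG\to{}^LG'$.
\end{enumerate}
\end{theorem}

\subsubsection{The spectral action}

We write $\Dc(-)$ for the sheaf theory with coefficients in $\Lambda$ used in
\cite[\S\S1, 2.1]{HHS}, namely the $\ell$-adic realization of the six-functor
formalism of \cite{Sch}. It satisfies base change and excision. On $\Bun_G$ it
recovers the category $\Dc_{\mathrm{lis}}(\Bun_G,\Lambda)$ of \cite{FS} and its
Hecke operators; here a sheaf on $\Bun_G\times\Div^1_E$ is regarded as a sheaf on
$\Bun_G$ with an action of $W_E$. For basic $b$, the open stratum
$j_b:\Bun_G^b\to\Bun_G$ carries the derived category of smooth representations of
$G_b(F)$. We write $j$ for $j_1$, whatever the group.

The scheme of cocycles $Z^1(W_F,\widehat G)$ over $\Lambda$ is a disjoint union
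of affine schemes of finite type \cite[\S VIII.1]{FS}. Put
$X_{\widehat G}=[Z^1(W_F,\widehat G)/\widehat G]$ and
$\mc Z_G=\mc O(X_{\widehat G})$.

\begin{theorem}[{\cite[Corollary~X.1.3, \S\S IX.4--5, Theorem~IX.7.2]{FS}}]
\label{thm:spectral}
Let $G$ be split over $E$. There is a $\Lambda$-linear monoidal action
$(\mc C,K)\mapsto\mc C\star K$ of $\mathrm{IndPerf}(X_{\widehat G})$ on
$\Dc(\Bun_G)$, preserving colimits, with the following properties.
\begin{enumerate}
\item For a representation $V'$ of $\widehat G$, the vector bundle
$V'\otimes\mc O$, with its tautological $W_E$-action, acts by the Hecke operator
$T_{V'}$, with its $W_E$-action.
\item For $b$ basic and $\pi$ an irreducible representation of $G_b(F)$, the ring
$\mc Z_G=\End(\mc O)$ acts on $j_{b!}\pi$ by evaluation at $\phi_\pi^{\FS}$.
\end{enumerate}
\end{theorem}

In particular $\mc Z_G$ acts naturally on every object, and its action on
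$\mc C\star K$ is induced both by its action on $\mc C$ and by its action on $K$.

\subsubsection{Local shtuka spaces}\label{sss:shtuka}

The set $B(\U_n)$ has two basic elements. We identify both groups $G_b$ with
$\U_n$ as inner twists, which respects both kinds of parameters. Let $\phi$ be
discrete, with $\phi_E=\bigoplus_{i=1}^r\phi_i$. Its centralizer is
$S_\phi=\{\pm1\}^r$, and we write $\eta_i$ for the $i$th projection. By
\cite[Theorem~1.6.1]{KMSW}, the characters $\eta$ of $S_\phi$ index the members
$\pi_\eta$ of the two copies of $\Pi_\phi$, with $\eta(-1)$ determining $b$, and
the endoscopic character identities hold. This is the refined correspondence
assumed in \cite{HKW}; its isocrystal and rigid forms are compared in \cite{Kal}.
Since $V|_{S_\phi}=\bigoplus_i\eta_i^{\oplus\dim\phi_i}$, the main theorem of
\cite{HKW}, written with Hecke operators as in \cite[\S IX.3]{FS}, reads as
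follows.

\begin{theorem}[{\cite[Theorem~1.0.2]{HKW}}]\label{thm:HKW}
Let $\pi_\eta$ live on $G_b$, and let $b'$ be the other basic element. Then
$j_{b'}^*T_Vj_{b*}\pi_\eta$ has cohomology of finite length, with Euler
characteristic
\[ \sum_{i=1}^r(\dim\phi_i)\,[\pi_{\eta\eta_i}]+\mathrm{err}, \]
where the character of $\mathrm{err}$ vanishes on the regular elliptic elements.
\end{theorem}

\begin{corollary}\label{cor:HKW}
If $\pi_{\eta\eta_i}$ is supercuspidal, then it has the same Fargues--Scholze
parameter as $\pi_\eta$.
\end{corollary}

\begin{proof}
The multiplicity of a supercuspidal representation in $\mathrm{err}$ is the trace
on $\mathrm{err}$ of a normalized supercuspidal matrix coefficient. The orbital
integrals of this function vanish at regular non-elliptic elements, so the
multiplicity is zero by the Weyl integration formula. Hence $\pi_{\eta\eta_i}$
occurs in the cohomology of $j_{b'}^*T_Vj_{b*}\pi_\eta$. As $j_{b*}$ is fully
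faithful, $\mc Z_{\U_n}$ acts on $j_{b*}\pi_\eta$ by evaluation at
$\phi^{\FS}_{\pi_\eta}$. It therefore acts in the same way on
$T_Vj_{b*}\pi_\eta$, and so on $\pi_{\eta\eta_i}$.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{s:key}

Put $N=n+2m$ and $G=\U_N$. Let $P$ be the stabilizer of an isotropic $m$-plane.
Its Levi quotient is $M=\Res_{E/F}\GL_m\times\U_n$, and
$\delta_P=|\det|^{n+m}$, where $\det$ is taken on the first factor. We regard
$A=I_P^G(\rho\boxtimes\pi)$ as a sheaf on $\Bun_G$ by means of $j_!$.

Put $\psi=\phi^{\FS}_{\pi,E}$. \emph{Throughout this section we assume that $A$
is irreducible and that $\psi$ contains no $\tau|\cdot|^y$ with
$y\in\frac12\Z$.} We will reach a contradiction. Since $\tau$ is conjugate
self-dual, Theorem~\ref{thm:FS} gives
\begin{equation}\label{eq:paramA}
\phi^{\FS}_{A,E}=\tau\oplus\psi\oplus\tau .
\end{equation}
As $\tau$ has finite image, we can fix $\gamma\in W_E$ with $\tau(\gamma)=1$ and
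$k:=\deg\gamma\neq0$. Set
\[ \theta=\gamma-\gamma^{-1}\in\Lambda[W_E]. \]

\subsection{Constant Terms}

Let $\mc X$ be the Fargues--Fontaine curve for $E$, with its involution $c$. A
$G$-bundle is a Hermitian vector bundle $\mc E$ of rank $N$ on $\mc X$, and a
reduction to $P$ is an isotropic subbundle $\mc F_1$ of rank $m$. It defines a
flag
\[ 0=\mc F_0\subset\mc F_1\subset\mc F_2=\mc F_1^\perp\subset\mc F_3=\mc E \]
with $\gr_3\simeq c^*\mc F_1^\vee$. The associated $M$-bundle is
$(\gr_1,\gr_2)$. Consider the maps
$\Bun_G\xleftarrow{\mf p}\Bun_P\xrightarrow{\mf q}\Bun_M$, and put
\[ \CT=\mf q_!\mf p^*=\bigoplus_{d\in\Z}\CT^d , \]
where $\CT^d$ is the part supported where $\deg\gr_1=d$.

Put $\sigma=\delta_P^{-1/2}\otimes(\rho\boxtimes\pi)$. For a unit $z$ in a
commutative $\Lambda$-algebra, put
$\sigma_z=\sigma\otimes z^{\mathrm{val}_E\circ\det}$. Taking $z=1+\epsilon$ in
the dual numbers $\Lambda[\epsilon]$, we get a self-extension
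$\Sigma:=\sigma_{1+\epsilon}$ of $\sigma$ with a non-zero endomorphism $\epsilon$
of square zero.

\begin{lemma}\label{lem:jacquet}
\leavevmode
\begin{enumerate}
\item We have $j^*\CT(K)\simeq\delta_P^{-1/2}\otimes r_P(j^*K)$, naturally in
$K\in\Dc(\Bun_G)$.
\item We have $\CT^d(A)=0$ for $d>0$, and $\CT^0(A)\simeq j_!\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $H^1(\mc X,\mc O)$ vanishes pro-\'etale locally on the base, we have
$\mf q^{-1}(\Bun_M^1)=[*/P(F)]$. On this stack $\mf q_!$ takes coinvariants under
the unipotent radical and twists them by $\delta_P^{-1}$ (cf.\
\cite[\S2.1]{HHS}). This gives (1).

At a geometric point, a subbundle of $\mc O^N$ has degree $\leq0$, with equality
only if it comes from a subspace of $E^N$. So $\mf p^{-1}(\Bun_G^1)$ is empty in
degrees $d>0$, and by Witt's theorem it equals $\mf q^{-1}(\Bun_M^1)$ in degree
$0$. It remains to identify $\delta_P^{-1/2}\otimes r_P(A)$. Since
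$\rho\boxtimes\pi$ is supercuspidal and $\rho$ is conjugate self-dual, it is a
self-extension of $\sigma$, by the geometric lemma. It does not split, because
\[ \Hom(r_P(A),\rho\boxtimes\pi)=\End(A)=\Lambda . \]
A uniformizer $\varpi$ of $E$ generates a cocompact subgroup of the center of
$M(F)$. Hence $\sigma$ is projective among the representations on which $\varpi$
acts by the same scalar. The nilpotent part of $\varpi$ therefore embeds
$\Ext^1(\sigma,\sigma)$ in $\End(\sigma)=\Lambda$, and all non-split
self-extensions of $\sigma$ are isomorphic as representations. One of them is
$\Sigma$, on which $\varpi$ is not semisimple.
\end{proof}

Let $T=T_V$ be the Hecke operator of the standard representation of
$\widehat G=\GL_N$. A point $x$ of $\Div^1_E$ is a divisor on $\mc X$ disjoint
from $c(x)$. A hyperplane $H\subset\mc E|_x$ thus defines a new $G$-bundle
$\mc E'$: take the preimage of $H$ at $x$, and the dual modification at $c(x)$.
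Let $\Hck$ be the stack of triples $(\mc E,x,H)$, and let $h$ and $h'$ send such
a triple to $(\mc E,x)$ and to $\mc E'$. Since $V$ is minuscule,
\[ TK=h_!h'^*K\langle N-1\rangle . \]
On $\widehat M=\GL_m\times\GL_n\times\GL_m$ we have $V=V_1\oplus V_2\oplus V_3$.
The operator $T_i=T_{V_i}$ on $\Dc(\Bun_M)$ is given in the same way by the
correspondence $(\Hck_i,h_i,h_i')$ of hyperplanes in $\gr_i|_x$, with
$\dim V_i$ in place of $N$. Put
\[ S=T_1\langle n+m\rangle . \]

\begin{lemma}\label{lem:hecke}
There is a $W_E$-equivariant map $S\,\CT^d(K)\to\CT^{d+1}(TK)$, natural in
$K\in\Dc(\Bun_G)$, whose cone is an extension of shifts and twists of
$T_2\CT^{d+1}(K)$ and $T_3\CT^{d+2}(K)$.
\end{lemma}

\begin{proof}
Let $\mc Y$ classify the tuples $(\mc E,\mc F_1,x,H)$. Let
$a:\mc Y\to\Bun_M\times\Div^1_E$ record the graded bundle and $x$, and let
$a':\mc Y\to\Bun_G$ record $\mc E'$. By base change,
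$\CT(TK)=a_!a'^*K\langle N-1\rangle$.

For $i=1,2,3$, let $\mc Y_i\subset\mc Y$ be the locus where $H$ contains
$\mc F_{i-1}|_x$ but not $\mc F_i|_x$. These are Zariski locally closed strata of
a projective bundle, and $\mc Y_1$ is open. On $\mc Y_i$, intersecting the flag
with $\mc E'$ near $x$ gives a flag of subbundles, and so a reduction
$\mc F'_\bullet$ of $\mc E'$ to $P$. At $x$ only the $i$th graded piece changes,
and it is modified along the hyperplane induced by $H$. We get a map
\[ \mc Y_i\to\Hck_i\times_{h_i',\,\Bun_M,\,\mf q}\Bun_P \]
through which both $a$ and $a'$ factor. A point of the target consists of
$(\mc E',\mc F_\bullet')$, the point $x$, and a line in $\gr'_i(x)|_x$.
Recovering $\mc E$ amounts to lifting this line to $\mc F'_i(x)|_x$. So the map
is an affine space bundle of dimension $r_i=\operatorname{rank}\mc F_{i-1}$. By
base change, the contribution of $\mc Y_i$ to $\CT(TK)$ is
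\[ h_{i!}h_i'^*\CT(K)\langle N-1-2r_i\rangle
   =T_i\CT(K)\langle N-\dim V_i-2r_i\rangle . \]
For $i=1$ this is $S\,\CT(K)$. Finally, $\deg\mc F_1'-\deg\mc F_1$ equals
$-1,0,1$ for $i=1,2,3$. Excision gives the lemma. The map is $W_E$-equivariant
because the construction takes place over $\Div^1_E$.
\end{proof}

\subsection{The Spectral Action for $G$}

Let $\mf m\subset\mc Z_G$ be the ideal of functions vanishing at $\phi_A^{\FS}$.
It cuts out an affine scheme of finite type
$\Spec R\subset Z^1(W_F,\widehat G)$. Let $\mc B$ be the category of
$\widehat G$-equivariant finite projective $R$-modules. Because $\widehat G$ is
linearly reductive, every object of $\mc B$ is a direct summand of $V'\otimes R$
for some representation $V'$ of $\widehat G$, and
\[ \Hom_{\mc B}(V'\otimes R,V''\otimes R)
   =\Hom_{X_{\widehat G}}(V'\otimes\mc O,V''\otimes\mc O)/\mf m . \]
These spaces are finite-dimensional, since modules of covariants are finite over
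the ring of invariants. Also $R^{\widehat G}=\Lambda$.

The ideal $\mf m$ acts by zero on $A$, and the homotopy category of $\Dc(\Bun_G)$
is idempotent complete. So $V'\otimes R\mapsto T_{V'}A$ extends to a
$\Lambda$-linear functor from $\mc B$ to that homotopy category. We denote it by
$\mc C\mapsto\mc C(A)$. With $\mc V=V\otimes R$, we have $R(A)=A$ and
\begin{equation}\label{eq:TCA}
T(\mc C(A))\simeq(\mc V\otimes\mc C)(A),
\end{equation}
naturally in $\mc C$ and compatibly with the action of $W_E$ on $\mc V$.

\begin{lemma}\label{lem:so2}
There are
\begin{itemize}
\item an element $e\in\Lambda[W_E]$ with $\tau(e)=1$, acting on $\mc V$ as a
$W_E$-equivariant idempotent,
\item a direct summand $\mc D$ of $\mc V\otimes\mc V$ in $\mc B$, with a morphism
$t:R\to\mc D$, and
\item an isomorphism $\alpha:e\mc V\otimes\mc D\to e\mc V$ in $\mc B$,
\end{itemize}
such that $\alpha\circ(1\otimes t)=\theta$ on $e\mc V$.
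\end{lemma}

\begin{proof}
Let $\mc A$ be the image of $\Lambda[W_E]$ in $\End_{\mc B}(\mc V)$. It is a
finite-dimensional algebra, and $W_E\to\mc A^\times$ is continuous. The
characteristic polynomial on $\mc V$ of an element of $\Lambda[W_E]$ has
coefficients in $R^{\widehat G}=\Lambda$, so it can be computed on the fiber
\eqref{eq:paramA}. The annihilator of this fiber in $\mc A$ is therefore a nil
ideal, and the simple $\mc A$-modules are $\tau$ and the constituents of $\psi$.

For irreducible representations $\tau_1,\tau_2$ of $W_E$, the group
$\Ext^1_{W_E}(\tau_1,\tau_2)$ vanishes unless $\tau_2$ is $\tau_1$ or
$\tau_1|\cdot|$, by local duality and the Euler characteristic formula. By our
assumption on $\psi$, the module $\tau$ is thus alone in its block of $\mc A$.
Let $e$ lift the central idempotent of that block. The rank of $e\mc V$ is the
trace of $e$, which is $2m$.

Consider unions of finite-dimensional continuous representations of $W_E$ all of
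whose constituents are $\tau$. Their monodromy operator vanishes, since
$\tau|\cdot|\not\simeq\tau$, so the inertia group $I_E$ acts semisimply. They are
therefore functorially of the form $\tau\otimes U$, where $w$ acts by
$\tau(w)\otimes u^{\deg w}$ and $u$ is locally unipotent. Indeed, take for $U$
the generalized $1$-eigenspace of Frobenius on $\Hom_{I_E}(\tau,-)$. This functor
is exact, and the evaluation map is an isomorphism for $\tau$ itself. We obtain
\[ e\mc V=\tau\otimes\mc U \]
for an object $\mc U\in\mc B$ of rank $2$ with a unipotent automorphism $u$.

The universal cocycle gives $\mc V$ a form $B$ as in \eqref{eq:form}, which
identifies the $c$-conjugate of $\mc V$ with its dual. Since $\tau$ is conjugate
self-dual, $B$ is perfect on $e\mc V$. Let $B_\tau$ be a form on $\tau$
satisfying \eqref{eq:form}. By the functoriality above, $B=B_\tau\otimes q_0$ on
$e\mc V$ for a perfect $u$-invariant form $q_0:\mc U\otimes\mc U\to R$. The
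second identity in \eqref{eq:form}, for $B$ and for $B_\tau$, gives
$q_0(y,x)=q_0(x,u^sy)$ with $s=\deg(c^2)$. Put
$u^{s/2}=\exp(\frac s2\log u)$. Then
\[ q(x,y)=q_0(x,u^{s/2}y) \]
is perfect, $u$-invariant and \emph{symmetric}.

Let $\mc D=\mf{so}(\mc U,q)\simeq\bigwedge^2\mc U$. It is a line bundle and a
direct summand of $\mc V\otimes\mc V$. The action map
$\mc U\otimes\mc D\to\mc U$ is an isomorphism, because in a hyperbolic basis of
any geometric fiber $\mc D$ is spanned by $\mathrm{diag}(1,-1)$. Tensoring this
map with $\tau$ gives $\alpha$. Since $u$ is orthogonal, $t=u^k-u^{-k}$ is an
invariant section of $\mc D$, and $\theta$ acts on $\tau\otimes\mc U$ by
$1\otimes(u^k-u^{-k})$.
\end{proof}

\subsection{The Spectral Action for $M$}

Let $\mc V_1$ be the bundle $V_1\otimes\mc O$ on $X_{\widehat M}$, with its
$W_E$-action twisted by $|\cdot|^{(n+m)/2}$. Then $SY=\mc V_1\star Y[n+m]$. By
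Theorem~\ref{thm:FS}, the parameters of the representations $\sigma_z$, for
$z\in\Lambda^\times$, form an algebraic family of twists
$\xi:\mathbb{G}_m\to X_{\widehat M}$. The twist in $\mc V_1$ cancels the factor
$\delta_P^{-1/2}$ in $\sigma$, so
\begin{equation}\label{eq:fiber}
\xi^*\mc V_1=\tau\otimes z^{\deg}.
\end{equation}

Choose $w_1=1,w_2,\dots,w_{m^2}\in W_E$ whose images form a basis of
$\End_\Lambda(\tau)$. Let $f\in\mc Z_M$ be the product of the determinants of the
two maps
\begin{equation}\label{eq:twomaps}
e:\mc V_1\to\mc V_1,\qquad
(w_i)_i:\mc O^{\oplus m^2}\to\mc V_1^\vee\otimes\mc V_1 .
\end{equation}
The second determinant is a function because $\mc V_1^\vee\otimes\mc V_1$ has
trivial determinant. By \eqref{eq:fiber}, $f(\xi(1))\neq0$. We call
$Y\in\Dc(\Bun_M)$ \emph{$f$-local} if $f$ acts invertibly on it.

\begin{lemma}\label{lem:levi}
\leavevmode
\begin{enumerate}
\item If $Y$ is $f$-local, then $e$ acts invertibly on $SY$.
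\item For $f$-local $Y$ there is a natural isomorphism
$\mc V_1^\vee\star SY[-n-m]\simeq Y^{\oplus m^2}$. In particular $S$ kills no
non-zero $f$-local object, and no non-zero morphism between such objects.
\item The object $j_!\Sigma$ is $f$-local, and $\theta$ acts on $S(j_!\Sigma)$ as
$S(2k\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cramer's rule, each map in \eqref{eq:twomaps} has a two-sided inverse up to
multiplication by $f$. This gives (1) and (2).

For (3), let $a\in\mc Z_M$. It acts on the universal twist $\sigma_z$ over
$\Lambda[z^{\pm1}]$ as multiplication by $\xi^*a$, because by
Theorem~\ref{thm:spectral}(2) this is true after specializing $z$ to any element
of $\Lambda^\times$. So $a$ acts on $j_!\Sigma$ by its value
$\bar a\in\Lambda[\epsilon]$ at $\xi(1+\epsilon)$. In particular $f$ acts by a
unit. By Cramer's rule again, $f\theta=\sum_ia_iw_i$ on $\mc V_1$ for some
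$a_i\in\mc Z_M$. At the point $\xi(1+\epsilon)$, the $w_i$ are linearly
independent over $\Lambda[\epsilon]$, and by \eqref{eq:fiber} $\theta$ is the
scalar $(1+\epsilon)^k-(1+\epsilon)^{-k}=2k\epsilon$. Hence
$\bar a_1=2k\epsilon\bar f$, and $\bar a_i=0$ for $i>1$. The claim follows.
\end{proof}

\subsection{The Contradiction}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Put $A'=\mc D(A)$, and write $t:A\to A'$ for the morphism induced by $t$. By
Lemma~\ref{lem:so2} and \eqref{eq:TCA}, $A'$ is a direct summand of $TTA$, the
element $e$ acts as an idempotent on $TA$ and $TA'$, and we have
\begin{equation}\label{eq:alpha}
\alpha:eTA'\xrightarrow{\ \sim\ }eTA,\qquad \alpha\circ T(t)=\theta
\ \text{ on } eTA .
\end{equation}

For $K\in\Dc(\Bun_G)$, put $C^d(K)=\mc O[1/f]\star\CT^d(K)$. Inverting $f$ in
this way is exact and commutes with the $T_i$ and their $W_E$-actions. On the
cohomology of the restriction to a stratum it is ordinary localization. Say that
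$K$ has \emph{height} $\leq d$ if $C^{d'}(K)=0$ for all $d'>d$. In that case, by
Lemma~\ref{lem:hecke}, $TK$ has height $\leq d+1$ and
$SC^d(K)\simeq C^{d+1}(TK)$. If $K$ is $A$ or $A'$, then $e$ acts on the last
object as an idempotent, which is invertible by Lemma~\ref{lem:levi}(1) and so is
the identity. Thus, for $K\in\{A,A'\}$ of height $\leq d$, we have a natural
$W_E$-equivariant isomorphism
\begin{equation}\label{eq:top}
SC^d(K)\simeq C^{d+1}(eTK).
\end{equation}

We first show that $A'$ has height $\leq0$. By Lemma~\ref{lem:jacquet}, $A$ has
height $\leq0$. So $TA$ has height $\leq1$, and $TTA$ and its summand $A'$ have
height $\leq2$. If $A'$ has height $\leq d$ with $d\geq1$, then
\[ SC^d(A')\simeq C^{d+1}(eTA')\simeq C^{d+1}(eTA)=0 . \]
By Lemma~\ref{lem:levi}(2), $C^d(A')=0$, so $A'$ has height $\leq d-1$. This
proves the claim.

We can now apply \eqref{eq:top} with $d=0$ to both $A$ and $A'$. By
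Lemmas~\ref{lem:jacquet}(2) and~\ref{lem:levi}(3), $C^0(A)=j_!\Sigma$. Put
\[ g=C^0(t):j_!\Sigma\to C^0(A'). \]
Applying $C^1$ to \eqref{eq:alpha} and using Lemma~\ref{lem:levi}(3), we get an
isomorphism $\beta:SC^0(A')\to S(j_!\Sigma)$ such that
\[ \beta\circ S(g)=S(2k\epsilon). \]
By Lemma~\ref{lem:levi}(2) it follows that $g\neq0$, that $g\circ\epsilon=0$, and
that $C^0(A')^{\oplus m^2}\simeq j_!\Sigma^{\oplus m^2}$. The last statement
shows that $C^0(A')$ is the extension by zero of a representation placed in
cohomological degree $0$. So $g$ is the extension by zero of the map of
representations $H^0(j^*g)$, which is therefore \emph{neither zero nor
injective}.

On the other hand, $H^0(j^*t):A\to H^0(j^*A')$ is either zero or injective, since
$A$ is irreducible. By Lemma~\ref{lem:jacquet}(1), $H^0(j^*g)$ is obtained from
it by applying $\delta_P^{-1/2}\otimes r_P$ and inverting $f$. Both operations
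are exact, so $H^0(j^*g)$ is either zero or injective. This is a contradiction.
\end{proof}

\begin{remark}
The argument does not depend on sign conventions. If the hyperplane
correspondence is taken to define $T_{V^\vee}$, one replaces $V$, $V_i$, $\tau$
and $\psi$ by their duals. The cancellation in \eqref{eq:fiber} can also be
confirmed without computing the twists. A priori, the fiber of $\mc V_1$ at
$\xi(1)$ is $\tau'=\tau|\cdot|^y$ for some $y\in\frac12\Z$. If $y\neq0$, then
$\tau'$ does not occur in \eqref{eq:paramA}, so some element of $\Lambda[W_E]$
kills $\mc V$ and is the identity on $\tau'$. It would act both by zero and
invertibly on $\CT^1(TA)\simeq S(j_!\Sigma)\neq0$.
\end{remark}

\begin{remark}
For conjugate-symplectic $\tau$, the form $q$ would be alternating and
$\mf{sl}_2$ would replace $\mf{so}_2$, so the proof of Lemma~\ref{lem:so2} would
fail. This is as it should be, since $I_P^G(\rho\boxtimes\pi)$ is then
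irreducible for every supercuspidal $\pi$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

We first treat $\U_n$, by induction on the odd integer $n$. The case $n=1$ is
Theorem~\ref{thm:FS}(1). Let $n\geq3$, and let $\phi$ be a parameter of $\U_n$.
As in \cite[\S3]{BMHN}, there are three cases:
\begin{enumerate}
\item every member of $\Pi_\phi$ is supercuspidal;
\item no member of $\Pi_\phi$ is supercuspidal;
\item $\Pi_\phi$ has members of both kinds.
\end{enumerate}

\subsection{Case (1)}

Let $\pi\in\Pi_\phi$. By Corollary~\ref{cor:classical}(1),
$\phi_E=\phi_1\oplus\dots\oplus\phi_r$ for pairwise distinct irreducible
conjugate-orthogonal representations $\phi_i$ of $W_E$. Let $\rho_i$ be the
supercuspidal representation with parameter $\phi_i$. The induction of
$\rho_i\boxtimes\pi$ is irreducible by Theorem~\ref{thm:classical}(3). By
Theorem~\ref{thm:key}, $\phi^{\FS}_{\pi,E}$ contains $\phi_i|\cdot|^{y_i}$ for
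some $y_i\in\frac12\Z$.

The $\phi_i$ have finite image, so for real $y$ the isomorphism class of
$\phi_i|\cdot|^y$ determines $y$, and then $i$. The representations
$\phi_i|\cdot|^{y_i}$ are thus pairwise distinct, and their dimensions add up to
$n$. Hence
\[ \phi^{\FS}_{\pi,E}=\bigoplus_{i=1}^r\phi_i|\cdot|^{y_i}. \]
This representation is conjugate self-dual, so it also contains
$\phi_i|\cdot|^{-y_i}$. This forces $y_i=0$. Therefore
$\phi^{\FS}_{\pi,E}\simeq\phi^{\semis}_E$, and $\phi_\pi^{\FS}=\phi^{\semis}$ by
\cite[Theorem~8.1(ii)]{GGP}.

\subsection{Case (2)}\label{ss:case2}

More generally, let $\pi$ be any irreducible representation that is not
supercuspidal. Choose $M$ and $\pi_M$ as in Corollary~\ref{cor:classical}(2). The
induction hypothesis and Theorem~\ref{thm:FS}(1),(2) give
$\phi^{\FS}_{\pi_M}=\phi^{\semis}_{\pi_M}$. Composing with ${}^LM\to{}^L\U_n$ and
using Theorem~\ref{thm:FS}(3), we get $\phi^{\FS}_\pi=\phi_\pi^{\semis}$.

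\subsection{Case (3)}

The packet has a square-integrable member, so $\phi$ is discrete and
\S\ref{sss:shtuka} applies. Let $\Omega$ be the set of characters $\eta$ of
$S_\phi$ such that $\phi^{\FS}_{\pi_\eta}=\phi^{\semis}$. By \S\ref{ss:case2}, it
contains every $\eta$ for which $\pi_\eta$ is not supercuspidal, so it is not
empty. Let $\eta\in\Omega$ and $1\leq i\leq r$. If $\pi_{\eta\eta_i}$ is not
supercuspidal, then $\eta\eta_i\in\Omega$ as just noted. If it is supercuspidal,
then $\eta\eta_i\in\Omega$ by Corollary~\ref{cor:HKW}. The $\eta_i$ generate the
character group of $S_\phi$, so $\Omega$ is the whole group. This completes the
proof for $\U_n$.

\subsection{Unitary Similitude Groups}

Let $\pi$ be an irreducible representation of $\GU_n(F)$, and put
$\pi'=\pi|_{\U_n(F)}$. By Theorem~\ref{thm:FS}(1),(2),(4), the projections of
$\phi^{\FS}_\pi$ to ${}^L\U_n$ and ${}^LZ$ are
$\phi^{\FS}_{\pi'}=\phi^{\semis}_{\pi'}$ and the parameter of the central
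character of $\pi$. By the definition recalled in \S\ref{ss:classical},
$\phi_\pi^{\semis}$ has the same projections. Lemma~\ref{lem:GU} gives
$\phi^{\FS}_\pi=\phi_\pi^{\semis}$. \qed

\end{document}
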